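# Maximal quantum violation of Causal Friendliness in general causal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In which causal networks does quantum theory conflict with the absoluteness of observed events? The Local Friendliness theorem exhibits such a conflict in the Bell network. Polino *et al.* recently found one in the instrumental network, under assumptions they call Causal Friendliness (CF). We settle the question for arbitrary networks of independent sources and classical links, supplemented with one friend and one free choice. Once redundant sources are merged, quantum theory violates CF at some laboratory if and only if two nodes share a source without having the same parents. In every such network the violation can be made arbitrarily close to maximal: the friend's one-bit record must differ from the value reported for it with probability approaching $1/2$. The largest probability previously certified in the instrumental network was about $0.207$. For that network we give a family of CF inequalities and derive their exact quantum bounds. For several broad classes of networks, including all networks without communication, we also determine exactly which laboratories can host the friend.

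## I. Introduction

A causal explanation presupposes that there are definite events to explain. Bell's theorem [1] can be accommodated without questioning this premise, by allowing common causes to be nonclassical [2]. The Local Friendliness (LF) theorem [3] cannot. If a superobserver can reverse a friend's measurement, then no model of the Bell network in which the friend's outcome is absolute reproduces the quantum predictions, however nonclassical its common causes [4].

Polino *et al.* [5] showed that this conflict is not peculiar to the Bell network. They defined Causal Friendliness (CF) by combining the Absoluteness of Observed Events (AOE) with the causal constraints of Operational Probabilistic Theories (OPTs), and proved that quantum theory violates it in the instrumental network. Two questions remain. First, their theorem concerns one network, although its assumptions make sense in any. Second, the violation is partial. It disappears if the friend's record may differ from the superobserver's report with probability $(\sqrt2-1)/2\approx0.207$.

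Here we answer both questions. In Sec. III we extend the inequality of Ref. [5] to a family whose quantum violations push this probability to $1/2$, the value for an unrelated coin toss. In Sec. IV we obtain a dichotomy for all networks of independent sources and classical links. Either one added choice reveals no nonclassicality at all, or it yields a maximal violation of CF at a suitable laboratory. The alternative that holds can be read from the graph. All our results are analytical, and the longer proofs are in the appendices.

## II. Causal Friendliness beyond the instrumental scenario

### A. Friendliness as a bound on tracking

Friendliness inequalities can be read as lower bounds on the probability that the superobserver's report differs from the friend's record [4, 6]. In the Bell network, Moreno *et al.* [6] used chained inequalities [7] to drive this bound to $1/2$. Van Himbeeck *et al.* [8] derived a chained inequality for classical models of a generalized instrumental scenario, in which Bob's input is a function of Alice's setting and outcome. Our inequality adapts their construction to CF in the ordinary instrumental network.

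For other networks we use three further ideas. Fritz [9] observed that a source can stand in for a setting. Inflation without fan-out [10, 11] constrains every OPT in a network. Chained correlations keep an outcome secret from any no-signaling adversary [12]. Secrecy against such adversaries has also been studied in particular networks [13]. To our knowledge, the networks in which CF can be violated have not been classified before.

### B. Causal Friendliness in a general network

A *causal network* is a finite directed acyclic graph with two kinds of nodes. *Sources* are latent and have no parents. *Observed nodes* take finitely many values. An edge between observed nodes is a *link*, and carries a copy of the parent's value. A *setting* is an observed node with no parents and one child.

If all children of one source are also children of another, we merge the two sources. This does not change the possible correlations, and we assume throughout that it has been done. We write $\mathrm{pa}(V)$ for the set of all parents of $V$, latent and observed. A *district* is a connected component of the observed nodes under the relation "share a source".

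To place a friend at an observed node $A$, we give $A$ a new setting $X$, which is not counted in $\mathrm{pa}(A)$. Charlie, inside an isolated laboratory, receives everything sent to $A$ except $X$, and records an outcome $C$. For $X=0$, Alice reports his outcome as $A$. For $X\ne0$, she performs another measurement on the laboratory. In quantum theory she can first reverse Charlie's measurement, so every quantum behaviour $\wp(v|x)$ of the network with setting $X$ can be realized in this way. Here $v$ lists the observed values.

The assumptions are those of Ref. [5], applied to a general graph.

**(1) Absoluteness of Observed Events.** There is a joint distribution with

$$
\wp(v|x)=\sum_c P(c,v|x).\tag{1}
$$

**(2) Generalized causality.** The distribution $P$ comes from a circuit in a causal OPT [2, 14], with a preparation at each source and a test at each observed node. At $A$ there are two consecutive tests. Charlie's test is independent of $x$, and outputs $c$ and a system. Alice's test acts on that system and may depend on $x$ and $c$. Both may depend on the observed parents of $A$.

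We call such a circuit a *model* of $\wp$. Its *tracking error* is

$$
\epsilon=P(A\neq C\,|\,X=0).\tag{2}
$$

A behaviour satisfies CF if it has a model with $\epsilon=0$. In the instrumental network this gives the CF set of Ref. [5]. Classical behaviours always satisfy CF, because Charlie can compute the answer to $X=0$ in advance.

We say that quantum theory violates CF *maximally at $A$* if, for every $\delta>0$, there is a quantum behaviour in which Charlie records one bit and every model has $\epsilon\ge 1/2-\delta$. No larger constant is possible, since a model in which $C$ is an independent fair coin has $\epsilon=1/2$.

## III. Maximal quantum violation in the instrumental scenario

In the instrumental network, $A$ and $B$ share a source and there is a link $A\to B$. In every model, $P(c|x)=P(c)$, and there are distributions $\beta_c(b|a)$ such that

$$
P(a,b|x,c)\le\beta_c(b|a)\qquad\forall\,a,b,x,c.\tag{3}
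$$

This is equivalent to Pearl's inequalities conditioned on $c$ [5]. We prove a more general version as Lemma 2 in Appendix A.

Fix $n\ge2$, and let $x\in\{0,\dots,n\}$, $a\in\{0,\dots,n-1\}$ and $b=\pm$. Define the failure probabilities

$$
\begin{aligned}
f_x&=1-\wp(x-1,-|x)-\wp(x,+|x),\qquad 1\le x<n,\\
f_n&=1-\wp(n-1,-|n)-\wp(0,-|n),
\end{aligned}
$$

and the expression

$$
K_n=\wp(0,+|0)-\wp(0,-|0)-\sum_{x=1}^n f_x.\tag{4}
$$

To bound $K_n$, condition on $c$ and mark the conditional quantities with a superscript. Put $m_j=\beta_c(+|j)$ for $j<n$, and $m_n=1-m_0$. Equation (3) gives $f_x^c\ge m_{x-1}-m_x$. Since also $f^c_x\ge0$,

$$
\sum_{x=1}^n f^c_x\ge\max\{0,\,2m_0-1\}.
$$

Let $t_c=P(A=0|X=0,c)$. The first two terms of $K_n^c$ equal $2P(0,+|0,c)-t_c$, which is at most $t_c$ and at most $2m_0-t_c$. Therefore $K^c_n\le\min\{t_c,1-t_c\}$.

Given $c$, the tracking error is $1-t_c$ if $c=0$, and at least $t_c$ otherwise. Averaging over $c$ gives

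$$
K_n\le\sum_cP(c)\min\{t_c,1-t_c\}\le\epsilon.\tag{5}
$$

Now let Alice and Bob share $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and write $O(\theta)=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$. They use the following *chained strategy*.

- For $x=0$, Alice reports Charlie's measurement of $\sigma_z$, with $a=0$ for $+1$ and $a=1$ for $-1$.
- For $x\ge1$, she measures $O\big((x-\tfrac12)\pi/n\big)$. She outputs $a=x \bmod n$ for $+1$, and $a=x-1$ for $-1$.
- On receiving $a$, Bob measures $O(a\pi/n)$.

On $|\Phi\rangle$ the marginals are uniform and $\langle O(\theta)\otimes O(\theta')\rangle=\cos(\theta-\theta')$. Using $O(\pi)=-O(0)$, we find $f_x=\sin^2(\pi/4n)$ for every $x\geq1$. The first two terms of Eq. (4) give $1/2$. The strategy therefore attains

$$
K_n^Q=\frac12-n\sin^2\frac{\pi}{4n}\ \ge\ \frac12-\frac{\pi^2}{16n}.\tag{6}
$$

Appendix B shows that no quantum strategy does better. We thus have our first result.

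**Theorem 1.** *Every model of the instrumental network satisfies $K_n\le\epsilon$, and the quantum maximum of $K_n$ is $K_n^Q$. In particular, quantum theory violates CF maximally in the instrumental network.*

For $n=2$, identify $a=0,1$ with $A=-1,+1$. The expression of Ref. [5] is then $I_{\rm inst}=2+2K_2$. Theorem 1 recovers its relaxed bound $2+2\epsilon$, assuming only that tracking holds on average over $c$. It also proves the quantum bound $1+\sqrt2$, which was obtained there numerically. The next members of the family give $K_3^Q\approx0.299$ and $K_4^Q\approx0.348$.

Equation (5) also shows that $K_n\le1/2$ for every OPT behaviour. If the chained behaviour is written as a mixture of a CF behaviour and an OPT behaviour, the CF part therefore has weight at most $1-2K_n^Q\le\pi^2/8n$.

We will also need a Bell version of the bound. Let $Q_n(a,b|x,y)$ be the behaviour of the chained strategy when Bob measures $O(y\pi/n)$ for a free input $y\in\{0,\dots,n-1\}$.

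**Lemma 1.** *Let $R(c,a,b|x,y)$ have marginal $Q_n$. Suppose $R(c,a|x,y)$ is independent of $y$, and $R(c,b|x,y)$ is independent of $x$. Then $R(A\ne C|X=0)\ge K_n^Q$.*

*Proof.* Set $P(c,a,b|x)=R(c,a,b|x,y=a)$. Its marginal on $(c,a)$ is that of $R$. So it is normalized, $P(c|x)$ is independent of $x$, and the tracking error is unchanged. It satisfies Eq. (3) with $\beta_c(b|a)=R(b|y=a,c)$, and it reproduces the chained behaviour. Equation (5) applies. ∎

## IV. Quantum violation of Causal Friendliness in general networks

Let $D$ be the district of $A$. Three mechanisms produce a violation. First, a descendant of $A$ in $D$ can act as the instrumental Bob, with entanglement swapping supplying the shared state. Second, a neighbour of $A$ can act as the Bell Bob if it has a parent that $A$ lacks. Third, two other nodes can generate a secret by a Bell test of their own, and one of them can use this secret as a setting.

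The last two mechanisms are blocked, respectively, by the following conditions.

- $A$ is *dominant* if $\mathrm{pa}(V)\subseteq\mathrm{pa}(A)$ for every $V\in D$.
- $D$ is *nested* if, whenever $U,V\in D$ share a source, one of $\mathrm{pa}(U)$ and $\mathrm{pa}(V)$ contains the other.

**Theorem 2.** *Let $A$ be an observed node of a causal network, with district $D$.*

*(i) If $D$ contains a descendant of $A$, or if $A$ shares a source with another node that has a setting, then quantum theory violates CF maximally at $A$.*

*(ii) Suppose no link joins two members of $D$. If $A$ is dominant and $D$ is nested, every quantum behaviour satisfies CF at $A$. Otherwise, quantum theory violates CF maximally at $A$.*

Part (i) is proved in Appendix C, and part (ii) in Appendices D–F. Together they give our main result.

**Theorem 3.** *For a causal network, the following are equivalent.*

1. *Some two nodes share a source and have different sets of parents.*
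2. *Quantum theory violates CF maximally at some node.*
3. *Quantum theory violates CF at some node.*
4. *Adding one setting at some node allows a quantum behaviour that has no classical model.*

*Proof.* Assume 1, and let $D$ be the district of the two nodes. If a link joins two members of $D$, Theorem 2(i) applies at its tail. Otherwise, one of the two nodes lacks a parent of the other. It is not dominant, so Theorem 2(ii) applies there. This proves 2. Clearly 2 implies 3, and 3 implies 4 because classical behaviours satisfy CF.

If 1 fails, all members of each district have the same parents. No link lies inside a district, since its tail would be its own parent. Every node is dominant and every district is nested. Appendix F then gives a classical model of each district, wherever the setting is added, so 4 fails. ∎

Theorem 2 also decides every individual laboratory in three classes of networks.

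**No communication.** If all links start at parentless observed nodes, part (ii) applies to every node. In the triangle network, a friend at any corner gives a maximal violation, with $X$ as the only setting. In a chain of three parties and two sources, again with no other setting, a friend at either end gives a maximal violation and a friend in the middle gives none.

**A setting for every party.** Suppose every node that is not a setting has one, and allow arbitrary links. There is a violation at $A$ if and only if $A$ shares a source with another node. One direction is part (i). The other is part (ii) with $D=\{A\}$.

**Interventions.** Suppose that each observed value is recorded and then replaced, on its outgoing links, by a freely chosen value. The resulting network has no link inside a district, and it has the same inclusions between parent sets. With such interventions, the criterion of part (ii) decides every node of every network.

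The third mechanism has a perhaps unexpected consequence. Let $A$, $B$ and $B'$ share one source, and let the inputs of $B$ and $B'$ also be sent to $A$. Charlie then has access to every cause in the network, and classically he could know everything that $B$ and $B'$ do. Yet $D$ is not nested, so CF is violated maximally.

## V. Discussion

The violation of CF found in the instrumental network is an instance of a general rule. Whenever one added choice can expose nonclassicality in a network, a suitably placed friend exposes the stronger nonclassicality of CF, and does so maximally. A theory that keeps AOE and generalized causality must then accept that the friend's record can be essentially unrelated to the value reported for it.

Our results have three limits. First, Theorem 3 covers all networks as defined in Sec. II, but Theorem 2 does not decide every laboratory. Without interventions, it leaves open the case in which $D$ contains a link and neither condition of part (i) holds. Second, our sources have no parents. With intermediate latent nodes, some OPTs allow perfect coordination without a common cause [16], so Appendix D would need a different argument. Third, the value $1/2$ is approached with growing alphabets, and for general networks we assume ideal statistics. Equation (5) applies directly to noisy instrumental data, but explicit noise thresholds for the other networks remain to be found.

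## Appendix A: Operational Probabilistic Theories and districts

We use two properties of causal OPTs [2, 14].

**(P1)** Summing over the outcomes of a test, and discarding any output system, is the same as discarding its input. The result does not depend on which test was chosen.

**(P2)** Any circuit built from copies of the sources and tests, using each system at most once, has a probability distribution. This distribution factorizes over disconnected parts.

In all the strategies below, observed nodes that are not mentioned have a single possible value. By (P1), they discard their systems in every model.

**Lemma 2.** *Let $m$ list the values of the observed non-descendants of $A$, other than $A$ and $X$. Let $B$ be a descendant of $A$. In every model, $P(m,c|x)$ is independent of $x$, and there are distributions $\beta_{m,c}(b|a)$ with $P(a,b|x,m,c)\le\beta_{m,c}(b|a)$ for all $x$.*

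*Proof.* The first claim follows from (P1), by summing over the descendants of $A$ and then over $a$. Now condition on $(m,c)$. Discard the system that Charlie passes to Alice, and send a fixed value $a$ along the links leaving $A$. Let $\beta_{m,c}(b|a)$ be the resulting distribution of $B$.

By (P1), discarding equals the sum over the outcomes $a'$ of Alice's test, for any $x$. Each term of that sum is nonnegative, and the term $a'=a$ is $P(a,b|x,m,c)$. ∎

Next let $E$ be the set of observed nodes outside $D$, other than $X$. Once all observed values are fixed, the circuit splits into one piece per district. Hence

$$
P(c,v|x)=q(c,v_D|v_E,x)\,q_E(v_E|v_D).\tag{A1}
$$

We call $q$ the *kernel* of $D$. If no link lies inside $D$, it describes a communication-free experiment with inputs $v_E$ and $x$, and is normalized for each of their values. The next lemma is the OPT form of the identification argument of Tian and Pearl [17].

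**Lemma 3.** *Suppose no link lies inside $D$. Let $\wp$ come from a quantum strategy with kernel $q^Q$, in which each node $i\in E$ outputs fresh local randomness with a full-support distribution $\pi_i$. Put $\pi=\prod_{i\in E}\pi_i$. Then every model of $\wp$ satisfies*

$$
\sum_cq=q^Q,\qquad P(c,v|x)=q(c,v_D|v_E,x)\,\pi(v_E).
$$

*Proof.* Order the observed nodes so that parents precede children, and sum over $c$. By (P1) and (P2), the marginal of the first $i$ nodes is a product $q^{(i)}q_E^{(i)}$, obtained by discarding at the later nodes. Adding a node of $E$ changes only the second factor, and adding a node of $D$ changes only the first. Thus, wherever $\wp(v|x)>0$,

$$
q_E(v_E|v_D)=\prod_{i\in E}\wp(v_i|v_{<i},x)=\pi(v_E).
$$

It follows that $\sum_cq=q^Q$ wherever $q^Q>0$. Both sides are normalized in $v_D$, so they agree everywhere. The second identity follows from Eq. (A1) where $q^Q>0$, and both its sides vanish elsewhere. ∎

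## Appendix B: Quantum bound of the chained CF inequality

Consider any quantum strategy, and let $B_j$ be Bob's observable on receiving $j$. Put $B_n=-B_0$. Let $A_x$ be the observable that equals $+1$ if Alice outputs $x \bmod n$ at setting $x$, and $-1$ otherwise. By dilation, we may assume that all these observables have eigenvalues $\pm1$.

The first two terms of Eq. (4) equal $\langle(1+A_0)B_0\rangle/2$. For $x\ge1$, the outcome $a=x-1$ implies $A_x=-1$, so

$$
1-f_x\le\tfrac14\big\langle(1+A_x)(1+B_x)+(1-A_x)(1-B_{x-1})\big\rangle .
$$

On summing over $x$, the terms $\langle B_x-B_{x-1}\rangle/4$ telescope to $-\langle B_0\rangle/2$. Therefore

$$
K_n\le\frac{\langle A_0B_0\rangle}{2}-\frac n2+\frac14\sum_{x=1}^n\langle A_x(B_{x-1}+B_x)\rangle .
$$

The last sum is the chained Bell expression. Wehner [15] proved that it is at most $2n\cos(\pi/2n)$ for all quantum states and all observables with eigenvalues $\pm1$. Together with $\langle A_0B_0\rangle\le1$, this gives $K_n\le K_n^Q$. ∎

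## Appendix C: Descendants and settings

We prove Theorem 2(i).

### 1. A descendant in the district

Take a simple path from $A$ to a descendant, in which consecutive nodes share a source. Stop it at the first descendant $B$ that it meets. Its interior nodes are then non-descendants of $A$, so they do not lie on any directed path from $A$ to $B$.

Each consecutive pair receives a copy of $|\Phi\rangle$. Each interior node performs a Bell measurement on its two qubits and outputs the result [18]. Given the list $m$ of these results, $A$ and $B$ share $(\mathbb 1\otimes g)|\Phi\rangle$, where $g$ is a Pauli operator or the identity. There are signs $\eta(m)$ and $\zeta(m)$ such that

$$
g\,O(\theta)\,g=\eta\,O(\zeta\theta)\qquad\forall\,\theta .
$$

The nodes on one directed path from $A$ to $B$ relay $a$, and Bob measures $O(a\pi/n)$. Alice has the setting $0$, as in Sec. III, and $2n$ further settings $(\pm,x)$ with $1\le x\le n$. At $(\pm,x)$ she measures $O\big(\pm(x-\tfrac12)\pi/n\big)$ and assigns $a$ as before.

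Condition on $m$, keep the settings $0$ and $(\zeta(m),x)$, and replace $b$ by $\eta(m)b$. The result is exactly the chained behaviour. By Lemma 2, every model conditioned on $m$ satisfies Eq. (3). Equation (5) then gives $P(A\ne C|X=0,m)\ge K_n^Q$ for every $m$. Hence $\epsilon\ge K_n^Q$, which tends to $1/2$.

### 2. A neighbour with a setting

Let $B$ share a source with $A$ and have a setting $Y$. By the previous case, we may assume that $A$ is not a parent of $B$. However, $B$ may be a parent of $A$. We handle this with a dummy input, as in Ref. [8].

Let $Y$ range over $\{0,\dots,n-1,*\}$, with full support and with probability $1-\delta$ for $*$. For $y\neq*$ the parties realize $Q_n$. For $y=*$, Bob outputs $+$. Charlie and Alice ignore any message from Bob.

Given a model, let $R(c,a,b|x,y)$ be the distribution obtained by fixing the message from $B$ to $A$, if there is one, to $+$. By (P1), $R$ has the two independence properties of Lemma 1. It agrees with $P$ whenever $b=+$.

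Since $b=+$ is certain for $y=*$, we have $R(c,a|x)=P(c,a|x,*)$. Consequently, for $y\ne*$,

$$
R(a,+|x,y)=Q_n(a,+|x,y),\qquad R(a|x)=Q_n(a|x).
$$

Subtracting gives the same agreement for $b=-$. By Lemma 1, $P(A\ne C|X=0,Y=*)\ge K_n^Q$. Thus $\epsilon\ge(1-\delta)K_n^Q$. ∎

## Appendix D: Sources as settings

In Appendices D–F, no link lies inside $D$. By Lemma 3, we may work with kernels and treat observed parents as free inputs.

The following lemma lets a source replace a setting in every OPT. Its proof is a cut inflation of the kind used in Refs. [10, 11].

**Lemma 4.** *Let $B_1,\dots,B_k$, with $k\ge2$, be children of a source $\lambda$ other than $A$. Suppose no other source feeds all of them. Fix their inputs, and suppose that in some model they report the same value $y$ with certainty. Then there is a test, called a herald, whose outcome equals the report of $B_1$ with certainty. Among the systems of the original network, it uses only the one that $\lambda$ sends to $B_k$.*

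*Proof.* For each source $\mu\ne\lambda$, choose an index $i(\mu)$ such that $\mu$ does not feed $B_{i(\mu)}$, and add an independent copy $\tilde\mu$. If $B_j$ is a child of $\mu$, feed it from $\mu$ when $j<i(\mu)$ and from $\tilde\mu$ when $j>i(\mu)$. Leave $\lambda$ unchanged, and discard all unused systems.

If $\mu$ feeds both $B_j$ and $B_{j+1}$, then $i(\mu)\notin\{j,j+1\}$, so they use the same copy. Each consecutive pair therefore has its original distribution, and all the reports agree.

The node $B_1$ uses only original sources, while $B_k$ uses only $\lambda$ and copies. The herald consists of the copies and the test of $B_k$. By (P1), discarding at $B_2,\dots,B_{k-1}$ does not affect its agreement with $B_1$. ∎

We now prove Theorem 2(ii) when $A$ is not dominant. Some node $B$ that shares a source with $A$ has a parent $r\notin\mathrm{pa}(A)$. Indeed, otherwise every source of every neighbour of $A$ would feed $A$. Then $D$ would consist of $A$ and its neighbours, and $A$ would be dominant.

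Let the shared source send $|\Phi\rangle$ to $A$ and $B$. Let $r$ supply a uniform $y\in\{0,\dots,n-1\}$, and let the parties realize $Q_n$.

If $r$ is observed, the kernel $q(c,a,b|x,y)$ of any model satisfies the hypotheses of Lemma 1, by (P1) and Lemma 3.

If $r$ is a source, it sends $y$ to all its children, and they all report it. Because redundant sources have been merged, $r$ has at least two children and no other source feeds them all. Apply Lemma 4 with $B_1=B$. The herald uses no source that feeds $A$, so by (P2) it is independent of $(c,a)$. The same then holds for Bob's report $y$. By (P1), the distribution of $(c,y,b)$ is independent of $x$. Conditioning on $y$ therefore gives a distribution satisfying the hypotheses of Lemma 1.

In both cases $\epsilon\ge K_n^Q$. ∎

## Appendix E: Secret settings

Suppose now that $A$ is dominant and $D$ is not nested. There are nodes $B,B'$ that share a source $\alpha$ and have parents

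$$
r\in\mathrm{pa}(B)\setminus\mathrm{pa}(B'),\qquad r'\in\mathrm{pa}(B')\setminus\mathrm{pa}(B).
$$

Neither node is $A$, and $\alpha,r,r'$ are all parents of $A$.

### 1. Quantum strategy

Fix $n$, $\delta$ and an integer $N\geq2$. The parents $r$ and $r'$ supply independent values $y,y'\in\{0,\dots,N-1\}$. Each has full support and equals $0$ with probability $1-\delta$. If $r$ is a source, it sends $y$ to all its children, and those other than $A$ report it. The same applies to $r'$.

The source $\alpha$ sends $|\Phi\rangle$ to $A$ and $B$. It also sends $n^{-1/2}\sum_s|ss\rangle$ to $B$ and $B'$. Choose $U(t)=e^{itH}$ with $H$ Hermitian, $\|H\|\le\pi$, and $U(1)|s\rangle=|s+1\bmod n\rangle$.

- $B$ measures in the basis $\{U(y/N)|s\rangle\}_s$. It then measures $O(s\pi/n)$ on its qubit, and outputs $s$ and $b$.
- $B'$ measures in the complex conjugate of the basis $\{U((y'+\tfrac12)/N)|s'\rangle\}_{s'}$, and outputs $s'$.
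- Charlie and Alice act as in Sec. III.

Given any $(y,y')$, the distribution of $(a,s,b)$ is $Q_n(a,b|x,s)/n$.

Consider the following $2N$ relations:

$$
\begin{aligned}
s&=s' &&\text{at }(y,y')=(j,j), &&0\le j<N,\\
s&=s' &&\text{at }(y,y')=(j+1,j), &&0\le j<N-1,\\
s&=s'+1 \bmod n &&\text{at }(y,y')=(0,N-1).
\end{aligned}\tag{E1}
$$

Each holds with probability $n^{-1}\sum_s|\langle s|U(\tau)|s\rangle|^2$, where $|\tau|=1/2N$. Since $|\langle s|U(\tau)|s\rangle|^2\ge1-\pi^2\tau^2$, the failure probabilities sum to at most $\pi^2/2N$.

### 2. The parents $r$ and $r'$ act as heralded preparations

Take any model. If $r$ is a source, let $F$ be the set of its children other than $A$. This set contains a node besides $B$, since otherwise $r$ would have been merged into $\alpha$. No other source feeds all of $F$: by dominance it would also feed $A$, and $r$ would have been merged into it.

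Lemma 4, with $B_1=B$, therefore gives a herald for $y$. It acts on a system sent to none of $A,B,B'$. If $r'$ is observed, we fix its value to $0$ when applying the lemma. This is harmless, because the test of $B$ does not depend on it.

Conditioning on the herald showing $y$ prepares a state $\omega_y$ of the systems that $r$ sends to $A$ and $B$. If $r$ is observed, let $\omega_y$ simply be the value $y$, sent to both. Define $\omega'_{y'}$ in the same way for $A$ and $B'$.

The heralds agree with the reports. So, given $(y,y')$, the outputs of $A,B,B'$ are distributed as if their tests acted on $\omega_y$, $\omega'_{y'}$ and the remaining sources.

### 3. The outcome $s$ is secret

Fix $x$ and write $e=(c,a)$. Consider an auxiliary experiment with one independent copy of every $\omega_y$ and every $\omega'_{y'}$, and one copy of each remaining source. Alice's laboratory uses its parts of $\omega_0$ and $\omega'_0$, and discards its parts of the other copies. The party $B$ freely chooses which $\omega_y$ to use, and $B'$ freely chooses which $\omega'_{y'}$ to use.

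By (P1), this experiment is no-signaling, and its distribution of $(s,s')$ is the observed one for every $(y,y')$. At $(0,0)$, its joint distribution of $(e,s,s')$ is that of the model.

We now use the argument of Ref. [12]. Given $e$, let $\mu^e_y$ and $\nu^e_{y'}$ be the distributions of $s$ and $s'$. By no-signaling, each depends only on the local choice. The total variation distance $d$ between the distributions of two variables is at most the probability that the variables differ. Apply this along the relations (E1), and average over $e$. With $T$ the cyclic shift, the triangle inequality gives

$$
\sum_eP(e)\,d(\mu_0^e,T\mu_0^e)\le\frac{\pi^2}{2N}.
$$

The uniform distribution $u$ is the average of the $n$ shifts $T^j\mu_0^e$. Hence

$$
\sum_eP(e)\,d(\mu_0^e,u)\le\frac{n\pi^2}{2N}.\tag{E2}
$$

### 4. The secret serves as a setting

We claim that, for $N$ large enough, every model has tracking error at least $K_n^Q-\delta$ conditional on $y=y'=0$.

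Suppose not. Then there are models with smaller conditional error along a sequence $N\to\infty$. Their conditional distributions $P_N(c,a,s,b|x)$ lie in a fixed compact set, so a subsequence converges to some $P_\infty$. This limit has three properties.

- Its marginal on $(a,s,b)$ is $Q_n(a,b|x,s)/n$.
- Its marginal on $(c,s,b)$ is independent of $x$, by (P1).
- For each $x$, the variable $s$ is uniform and independent of $(c,a)$, by Eq. (E2).

Thus $nP_\infty$ satisfies the hypotheses of Lemma 1, with $s$ as Bob's input. Its tracking error is at most $K_n^Q-\delta$, a contradiction.

For large $N$, every model therefore has $\epsilon\ge(1-\delta)^2(K_n^Q-\delta)$. This approaches $1/2$ for large $n$ and small $\delta$. ∎

## Appendix F: Districts that admit no violation

Finally, suppose that $A$ is dominant and $D$ is nested. We show that every quantum kernel of $D$ has a classical model. The construction is in the spirit of the graph reductions of Refs. [2, 19].

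Order $D$ by increasing number of parents, with $A$ last. For $B\in D$, let $L(B)$ be the set of earlier nodes joined to $B$ by a path of shared sources that passes only through earlier nodes.

We claim that $\mathrm{pa}(U)\subseteq\mathrm{pa}(B)$ for all $U\in L(B)$. Use induction along such a path, starting from $B$. Suppose the inclusion holds for $U$, and that $U'$ is earlier than $B$ and shares a source with $U$. That source also feeds $B$, so the parent sets of $U'$ and $B$ are comparable. Since $U'$ is earlier than $B$, we get $\mathrm{pa}(U')\subseteq\mathrm{pa}(B)$.

Discard at all nodes later than $B$. The set $L(B)\cup\{B\}$ shares no source with the other earlier nodes. By (P1) and (P2), the distribution of $B$ given all earlier outputs and all inputs therefore depends only on the outputs of $L(B)$ and the inputs of $L(B)\cup\{B\}$. By the claim, $B$ receives all these inputs.

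For each $B$, draw an independent random table $\xi_B$ that contains one sample of this conditional distribution for every value of its arguments. Let one source of $B$ send $\xi_B$ to all its children. If $B$ has no source, it draws the table itself.

By the claim, $B$ receives $\xi_U$ for every $U\in L(B)$. Also $L(U)\subseteq L(B)$ for such $U$. So $B$ can recompute the outputs of $L(B)$ in order, and then read its own output from $\xi_B$. By the chain rule, this classical model reproduces the kernel.

In this model, Charlie computes and records the output of $A$ for $x=0$, and passes his classical data to Alice. Keeping the original quantum models of the other districts, Eq. (A1) gives a model of $\wp$ with $\epsilon=0$. This completes the proof of Theorem 2. The same construction applies to a district without the added setting, as used in Theorem 3. ∎
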